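\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\q}{\mathfrak q}
\newcommand{\dom}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\ED}{E^{\mathrm D}}
\newcommand{\EN}{E^{\mathrm N}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\al}{\alpha}

\begin{document}

\noindent{\large\textbf{The Optimal Constant in the Hardy Inequality for
Many Anyons}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the best constant $\kappa_N(\al)$ in the Hardy inequality for
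$N$ anyons with statistics parameter $\al\in(0,1]$, the weight being the
sum of the inverse squares of all pair distances. We prove that
$\kappa_N(\al)$ is comparable to $\al^2/(1+\al\ln N)$, uniformly in $\al$
and $N$. For each $\al$ the product $\kappa_N(\al)\ln N$ converges to
$2e(\al)/\pi$, where $e(\al)$ is the energy density of the ideal anyon
gas. We also find the constant exactly, $\kappa_N(\al)=2\al^2$, for up to
$\exp(c/\al)$ particles. This range is optimal apart from the value
of~$c$.
\end{abstract}

\section{Introduction}

A Hardy inequality for a particle in the plane with an Aharonov-Bohm flux
was found in \cite{LW}. Its extension to $N$ particles, each carrying a
flux $2\pi\al$, was first studied in \cite[Theorem 2.7]{HHLT}. The Hardy
weight is then $\sum_{j<k}|x_j-x_k|^{-2}$. The constant obtained there is
$O(N^{-2})$, and for rational $\al$ it vanishes when $N$ is large. For
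identical particles of this kind, called anyons, Lundholm and Solovej
\cite{LSo} proved the inequality with the constant
\begin{equation*}
\frac4N\,\min_{0\le p\le N-2}\dist\big((2p+1)\al,2\Z\big)^2 .
\end{equation*}
This is of order $N^{-1}$ only if $\al$ is a fraction with odd numerator.
For even numerators it is zero for large $N$. Rougerie and Yang
\cite[Theorem 2.4]{RY} obtained a positive constant for all anyons other
than bosons. It is of order $N^{-2}$, and they point out the gap between
the two rates. Related inequalities appear in \cite[Appendix A]{ALG} and,
for smeared fluxes and with a constant of order $\al^2/(1+\al^2N^2)$, in
\cite[Eq. (3.53)]{GP}. To our knowledge the true order of the best
constant has not been determined for any non-integer $\al$, nor has it
been decided whether this order depends on the arithmetic of $\al$.

More is known for $\al=1$, where the fluxes can be gauged away and the
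particles are free fermions. It was conjectured in \cite{FHLS} that the
best constant then behaves like $4/\ln N$. This was recently proved by
Schulz \cite{S} and, independently, by Visconti \cite{V}. Both proofs
reduce the kinetic energy to a one-particle problem by the Pauli
principle, which is not possible for anyons.

In this paper we solve the problem for all $\al\in(0,1]$. The best
constant turns out to be of order $\al^2/(1+\al\ln N)$, so the arithmetic
of $\al$ does not affect its order. We also find its leading asymptotics
as $N\to\infty$, with a remainder estimate uniform in $\al$ and $N$.

Our starting point is the method by which Borisov, Ekholm and Kova\v
r\'{\i}k \cite{BEK} excluded bound states in a magnetic waveguide with a
Neumann window. They need a magnetic Hardy weight only in a part of the
domain. The diamagnetic inequality and a one-dimensional estimate carry
its effect to the place where the attractive perturbation acts. We use
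the Hardy weight only in the part of the configuration space where two
particles can be exchanged without encircling a third one. This is why no
multiples of $\al$ appear. The argument is applied to at most four
particles in a square, and the squares are then put together by a dyadic
representation of the weight, as in \cite{S}.

One may also ask for the exact value of the constant. For two particles
it is $2\al^2$. At this coupling each pair is critical, and the
attraction of the remaining particles might be expected to destroy the
positivity. As in \cite{BEK}, the magnetic field prevents this. The flux
of the neighbouring particles produces a positive term which absorbs the
perturbation, and we show that it does so for exponentially many
particles.

Section 2 contains the definitions and the main results. In Section 3 we
reduce the problem to estimates in a single square. The order and the
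asymptotics of the constant are established in Section 4, and its exact
value is the subject of Section 5.

\section{Setting of the problem and the main results}

Let $X=(x_1,\dots,x_N)$ be a configuration of distinct points of $\R^2$,
and put
\begin{equation*}
r_{jk}:=|x_j-x_k|,\qquad V(X):=\sum_{j<k}r_{jk}^{-2}.
\end{equation*}
The magnetic momenta are
\begin{equation*}
D_j:=-\ii\nabla_j+\al\sum_{k\ne j}A(x_j,x_k),\qquad
A(x,y):=\frac{(x-y)^\perp}{|x-y|^2}=\nabla_x\arg(x-y),
\end{equation*}
where $\perp$ is the rotation by $\pi/2$. By $\dom_N$ we denote the set
of functions in $C_0^\infty(\R^{2N})$ which are symmetric under
permutations of the particles and vanish near the diagonals
$\{x_j=x_k\}$. For $u\in\dom_N$ we write
\begin{equation*}
\q[u]:=\sum_{j=1}^N\|D_ju\|^2,\qquad \av{W}:=\int W|u|^2\,dX .
\end{equation*}
The closure of $\q$ is the kinetic energy of $N$ ideal anyons. We are
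interested in the number
\begin{equation}\label{kappa}
\kappa_N=\kappa_N(\al):=\inf_{0\ne u\in\dom_N}\frac{\q[u]}{\av V},
\qquad N\ge2 .
\end{equation}
Thus the operator $\sum_jD_j^2-\lambda V$ is non-negative for
$\lambda\le\kappa_N$ and, by scaling, unbounded from below for
$\lambda>\kappa_N$. A gauge transformation and complex conjugation show
that $\kappa_N$ is an even $2$-periodic function of $\al$. It vanishes
for bosons, $\al=0$. We therefore assume throughout that $0<\al\le1$.

Let $S:=[0,1)^2$. By $\dom_n(S)$ we denote the set of symmetric functions
in $C^\infty(\overline S^{\,n})$ vanishing near the diagonals, and by
$\q_S$ the form $\q$ of $n$ particles with the integration restricted to
$S^n$. The Neumann energy $\EN_n$ is the infimum of $\q_S[v]/\|v\|^2$
over $\dom_n(S)$. The Dirichlet energy $\ED_n$ is the same infimum over
the functions supported in the interior of $S^n$. We put $\EN_0=\ED_0=0$.
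The ground state energy per unit area of the ideal anyon gas of unit
density is
\begin{equation*}
e(\al):=\lim_{n\to\infty}e_n,\qquad e_n:=n^{-2}\ED_n .
\end{equation*}
The limit exists and is comparable to $\al$, see \cite{LSe} and
Lemma~\ref{lm:e} below. By Weyl's law $e(1)=2\pi$. No closed formula is
known for $0<\al<1$.

The letters $c$ and $C$ stand for positive absolute constants which may
change from line to line. They never depend on $\al$ or on the number of
particles. Our main results are the following.

\begin{theorem}\label{th1}
For all $N\ge2$ and $0<\al\le1$,
\begin{equation*}
\frac{c\,\al^2}{1+\al\ln N}\le\kappa_N(\al)\le\frac{C\al^2}{1+\al\ln N}.
\end{equation*}
\end{theorem}

\begin{theorem}\label{th2}
For all $N\ge2$ and $0<\al\le1$,
\begin{equation}\label{asympt}
\left|\frac1{\kappa_N(\al)}-\frac{\pi\ln N}{2e(\al)}\right|
\le\frac C{\al^2}.
\end{equation}
In particular, $\kappa_N(\al)\ln N\to2e(\al)/\pi$ as $N\to\infty$.
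\end{theorem}

For $\al=1$ the limit is the result of \cite{S,V}, and the upper bound on
$1/\kappa_N(1)$ contained in (\ref{asympt}) is due to Schulz \cite{S}.
The third theorem gives the constant exactly.

\begin{theorem}\label{th3}
There are absolute constants $c_0,C_0>0$ with the following property. Let
$N\ge2$ and assume that at least one of the conditions
\begin{enumerate}
\item[(1)] $\al N\le2$;
\item[(2)] $\al\ln N\le c_0$
\end{enumerate}
is satisfied. Then $\kappa_N(\al)=2\al^2$. If $\al\ln N\ge C_0$, then
$\kappa_N(\al)<2\al^2$.
\end{theorem}

\begin{remark}\label{rm}
In \cite{HHLT} no symmetry is imposed on $u$, and it is then enough to
consider $0<\al\le1/2$. At the end of Section 5 we show that
Theorem~\ref{th1}, and Theorem~\ref{th3} with the condition (2), hold for
the best constant in that inequality too.
\end{remark}

We shall use two upper bounds proved in \cite[Section 3]{LSe}. For all
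integers $n,k\ge1$ and $n_i\ge0$,
\begin{equation}\label{LS}
\ED_n\le C(n+\al n^2),\qquad
\ED_{n_1+\dots+n_{k^2}}\le k^2\sum_{i=1}^{k^2}\ED_{n_i}.
\end{equation}
We shall also use the diamagnetic inequality $|\nabla_j|u||\le|D_ju|$,
which holds almost everywhere and for each component separately. The
symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$ over the domain of
the functions involved. The inner product is linear in the second
argument.

\section{Reduction to a square}

By a \emph{grid} we mean a sequence, indexed by $k\in\Z$, of partitions
of the plane into half-open squares of side $2^k\ell_0$, such that each
square is the union of four squares of the preceding partition (its
children) and each bounded set lies in one of the squares. For a square
$Q$ we denote by $\ell(Q)$ its side, by $|Q|$ its area and by $n(Q)$ the
number of the points $x_j$ in $Q$. We put $f(Q):=n(Q)^2/|Q|$.

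We shall average over a random grid of the type introduced in \cite{NTV}.
Let $\omega_i\in\{0,1\}^2$, $i\in\Z$, $s\in[0,1)$ and $\beta\in[0,2\pi)$
be independent and uniformly distributed. We take the squares
$2^k(S+\nu)+\sum_{i<k}2^i\omega_i$ with $\nu\in\Z^2$, dilate them by
$2^s$ and rotate them by $\beta$. For fixed $s$, $\beta$ and $k$ this is
a square lattice with a uniformly distributed shift. Hence for any closed
disc $K$ of radius $\rho$ and any $t>0$,
\begin{equation}\label{prob}
\mathbb P\big(K\subset Q\text{ for some $Q$ with }t\le\ell(Q)<2t\big)
\ge1-\frac{4\rho}t .
\end{equation}
In particular, we obtain a grid almost surely. The expectation is denoted
by $\E$.

The identity in the next lemma is the dyadic version, given in
\cite[Section 3]{S}, of a formula of Fefferman and de la Llave \cite{FL}.
Bounds of the type (\ref{Vlow}) are known from the theory of Riesz
energies, cf. \cite{KS}.

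\begin{lemma}\label{lm:rep}
For each configuration $X$,
\begin{equation}\label{rep}
V(X)=\pi\ln2\;\E\sum_Q\frac{n(Q)(n(Q)-1)}{|Q|}.
\end{equation}
If $X\in S^N$, then
\begin{equation}\label{Vlow}
V(X)\ge\frac\pi2N^2(\ln N-13).
\end{equation}
\end{lemma}

\begin{proof}
Let $H(z):=(1-|z_1|)_+(1-|z_2|)_+$, so that $\int H\,dz=1$. Two points
with difference $z$ lie in the same square of a randomly shifted
axis-parallel lattice of side $\ell$ with probability $H(z/\ell)$.
Summation over $k$ and averaging over $s$ amount to integration against
$d\ell/(\ell\ln2)$. Therefore
\begin{equation*}
\E\sum_{Q\ni x_1,x_2}\frac1{|Q|}
=\frac1{2\pi\ln2}\int_0^\infty\!\!\int_0^{2\pi}
H\Big(\frac{r_{12}}\ell(\cos\beta,\sin\beta)\Big)
\frac{d\beta\,d\ell}{\ell^3}=\frac{r_{12}^{-2}}{2\pi\ln2}.
\end{equation*}
Summing over all pairs we get (\ref{rep}). The squares of side $\ell$
which meet $S$ have total area at most $(1+3\ell)^2$. If $X\in S^N$, the
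Cauchy-Schwarz inequality shows that they contribute at least
$N^2(1-6\ell)-N\ell^{-2}$ to the sum in (\ref{rep}). Integration against
$\pi\,d\ell/\ell$ over $N^{-1/2}<\ell<1$ gives (\ref{Vlow}).
\end{proof}

Now fix a grid and an integer $m$ with $1\le m<N$. We call $Q$
\emph{crowded} (or $m$-crowded) if $n(Q)>m$. The maximal squares which
are not crowded will be called \emph{leaves}. They form a partition
$\cL_m$ of the plane, which depends on $X$. We introduce the functions
\begin{align*}
F_m&:=\sum_{Q\in\cL_m}f(Q),&
G_m&:=\sum_{P\text{ minimal crowded}}\frac1{|P|},\\
U_m&:=\sum_{Q\in\cL_m}\sum_{\substack{j<k\\x_j,x_k\in Q}}\frac1{r_{jk}^2},&
W_m&:=\sum_{Q\in\cL_m}\sum_{\substack{j<k\\x_j,x_k\in Q}}
\frac1{r_{jk}\,\ell(Q)}.
\end{align*}
By the Cauchy-Schwarz inequality, $f(P)\le\sum_if(Q_i)$ whenever $P$ is
partitioned into squares $Q_i$. Hence $F_m$ is non-increasing in $m$.
Since the children of a minimal crowded square are leaves, we also get
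$m^2G_m\le F_m$. Each leaf is a child of a crowded square, and each
crowded square contains a minimal one. Summing a geometric series we
obtain
\begin{equation}\label{FG}
\sum_{Q\in\cL_m}\frac1{|Q|}\le16\sum_{n(P)>m}\frac1{|P|}\le22\,G_m,
\qquad m^2G_m\le F_m\le22\,m^2G_m .
\end{equation}

The logarithm in our theorems comes from the next lemma. The inequality
(\ref{four}) in its proof is a variant of the four-children inequality of
\cite[Section 4]{S}.

\begin{lemma}\label{lm:log}
For each configuration,
\begin{equation}\label{log}
\sum_{n(Q)>m}f(Q)\le(3+\log_4m)F_m+\sum_{k\ge0:\ 4^km<N}F_{4^km}
\le(4+\log_4N)F_m .
\end{equation}
\end{lemma}

\begin{proof}
For $1\le n(Q)\le M$ let $B_M(Q):=f(Q)\big(3+\log_4(M/n(Q))\big)$, and
let $B_M(Q):=0$ if $n(Q)=0$. We claim that the children $Q_i$ of a square
with $1\le n(Q)\le M$ satisfy
\begin{equation}\label{four}
f(Q)\le\sum_{i=1}^4B_M(Q_i)-B_M(Q).
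\end{equation}
The numbers $t_i:=4n(Q_i)/n(Q)\in[0,4]$ have mean $1$. Let $\sigma$ be
their variance and $\lambda:=3+\log_4(M/n(Q))\ge3$. On $[0,4]$ we have
$t^2\ln t\le t^2(t-1)\le t-1+5(t-1)^2$. Thus the right hand side of
(\ref{four}), divided by $f(Q)$, equals
\begin{equation*}
\frac14\sum_it_i^2(\lambda+1-\log_4t_i)-\lambda
\ge1+\Big(\lambda+1-\frac5{\ln4}\Big)\sigma\ge1 .
\end{equation*}

Let $m_k:=4^km$ and let $K$ be the first index with $m_K\ge N$. Put
$b_k:=\sum_{Q\in\cL_{m_k}}B_{m_k}(Q)$ for $k<K$, and $b_K:=0$. We sum
(\ref{four}) with $M=m_{k+1}$ over the finitely many $m_k$-crowded
squares contained in a square $P$. The sum telescopes. If $k+1<K$, we let
$P$ run through $\cL_{m_{k+1}}$, noting that such a $P$ belongs to
$\cL_{m_k}$ if it is not $m_k$-crowded. If $k+1=K$, we drop the term
$-B_M(P)$ and let $P$ exhaust the plane. In both cases
\begin{equation*}
\sum_{m_k<n(Q)\le m_{k+1}}f(Q)
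\le\sum_{Q\in\cL_{m_k}}B_{m_{k+1}}(Q)-b_{k+1}=F_{m_k}+b_k-b_{k+1}.
\end{equation*}
Summation over $k$ and the bound $b_0\le(3+\log_4m)F_m$ give the first
inequality in (\ref{log}). The second one follows from $F_{m_k}\le F_m$
and $K\le1+\log_4(N/m)$.
\end{proof}

Neumann bracketing for anyons with respect to a fixed partition is
carried out in \cite[Section 4]{LSe}. We need it for the partition
$\cL_m$, which moves with the particles.

\begin{lemma}\label{lm:brack}
Let $\mu_1$, $\mu_2$, $\varepsilon_1,\dots,\varepsilon_m$ be real
numbers, $\varepsilon_0:=0$, and assume that
\begin{equation*}
\q_S[v]\ge\int_{S^n}\Big(\varepsilon_n+\sum_{j<k}
\Big(\frac{\mu_1}{r_{jk}}+\frac{\mu_2}{r_{jk}^2}\Big)\Big)|v|^2\,dX
\end{equation*}
for all $1\le n\le m$ and $v\in\dom_n(S)$. Then for each grid, each $N>m$
and each $u\in\dom_N$,
\begin{equation*}
\q[u]\ge\Big\langle\sum_{Q\in\cL_m}\frac{\varepsilon_{n(Q)}}{|Q|}
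+\mu_1W_m+\mu_2U_m\Big\rangle .
\end{equation*}
\end{lemma}

\begin{proof}
Given $X$, let $Q_j$ be the leaf containing $x_j$, and let $X'$ be a
configuration in the cell $Q_1\times\dots\times Q_N$. A square which is
crowded for $X$ is a union of leaves, so it contains equally many points
of $X$ and of $X'$. Any other square lies in a leaf, so it contains at
most $m$ points of $X'$. Thus $X$ and $X'$ have the same leaves, and the
cells form a countable partition of the configuration space.

Fix a cell and one of its leaves $Q$, with $n\ge1$ particles. Fix also
the positions $x_k\notin\overline Q$ of the other particles. Each
function $\arg(x-x_k)$ has a smooth branch on $\overline Q$. We multiply
$u$ by $\exp\big(\ii\al\sum_{x_j\in Q}\sum_{x_k\notin Q}
\arg(x_j-x_k)\big)$. This removes the outer particles from the momenta of
the inner ones, and it preserves both $|u|$ and the symmetry in the inner
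variables. After a translation, rotation and dilation, the assumption
gives a lower bound for $\sum_{x_j\in Q}\int_{Q^n}|D_ju|^2$. It remains
to integrate over the outer variables and to sum over the leaves and the
cells.
\end{proof}

\section{Logarithmic decay of the constant}

In this section we prove Theorems~\ref{th1} and~\ref{th2}. In view of
Lemmas~\ref{lm:rep} and~\ref{lm:log}, the main task is to bound
$\av{U_4}$ and $\av{F_m}$ by $\q[u]$. This is done in the first two
subsections.

\subsection{A Hardy inequality in a square}

For $X\in S^n$, $n\ge2$, let $\bar x:=(x_1+x_2)/2$ and $z:=x_1-x_2$, and
let $(r,\phi)$ be the polar coordinates of $z$. We put
\begin{equation*}
\varrho:=\min\big\{\dist(\bar x,\partial S),|x_3-\bar x|,\dots,
|x_n-\bar x|\big\},\qquad \Omega:=\{X\in S^n:r<2\varrho\}.
\end{equation*}
Note that $\varrho\le1/2$ and that $\varrho$ does not depend on $z$.
Outside $\Omega$ no magnetic field is needed to control $r^{-2}$: for
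$2\le n\le4$ and $g\in H^1(S^n)$,
\begin{equation}\label{outside}
\int_{S^n\setminus\Omega}\frac{|g|^2}{r^2}\,dX\le C\|g\|^2_{H^1(S^n)}.
\end{equation}
Indeed, consider the distances from $\bar x$ to the four sides of $S$ and
the first components of the vectors $x_l-\bar x$, $l\ge3$. At each point
of $S^n\setminus\Omega$ one of these affine functions, say $s$, satisfies
$|s|\le r/2$, and then $r^{-2}\le2(|z|^2+s^2)^{-1}$. So (\ref{outside})
follows if we extend $g$ to $H^1(\R^{2n})$ and apply the
three-dimensional Hardy inequality in the variables $(z,s)$.

The proof of the next lemma follows the scheme of \cite[Section 4]{BEK}.
Its ingredients also have predecessors for anyons. The angular estimate
is that of \cite{LSo}, three-particle encounters are treated by a
non-magnetic Hardy inequality in \cite{RY}, and the resulting bound
$\EN_n\ge c\al$ is known from \cite{LL,LSe}.

\begin{lemma}\label{lm:local}
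For $2\le n\le4$ and $v\in\dom_n(S)$,
\begin{equation*}
\int_{S^n}(\al+\al^2V)|v|^2\,dX\le C\q_S[v].
\end{equation*}
\end{lemma}

\begin{proof}
Fix $\bar x,x_3,\dots,x_n$ and choose smooth branches of $\arg(x-x_l)$,
$l\ge3$, in the disc $|x-\bar x|<\varrho$. For $r<2\varrho$ the function
\begin{equation*}
\tilde v:=v\exp\Big(\ii\al\sum_{l\ge3}
\big(\arg(x_1-x_l)+\arg(x_2-x_l)\big)\Big)
\end{equation*}
is even in $z$, and
\begin{equation*}
|D_1v|^2+|D_2v|^2\ge\frac12|(D_1-D_2)v|^2
=2|\partial_r\tilde v|^2+\frac2{r^2}|(-\ii\partial_\phi+\al)\tilde v|^2 .
\end{equation*}
Only even Fourier modes in $\phi$ occur in $\tilde v$, and
$\dist(\al,2\Z)=\al$. Hence
\begin{equation}\label{inside}
\q_S[v]\ge2\int_\Omega\Big(\big|\partial_r|v|\big|^2
+\frac{\al^2}{r^2}|v|^2\Big)dX .
\end{equation}
We are left with a one-dimensional problem on each ray. Since $v$
vanishes near $r=0$, for $r<2\varrho$ we have
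\begin{equation*}
\al|v(r)|^2=2\al\int_0^r|v|\,\partial_t|v|\,dt
\le\int_0^{2\varrho}\Big(\big|\partial_t|v|\big|^2
+\frac{\al^2}{t^2}|v|^2\Big)t\,dt .
\end{equation*}
We integrate this over $\Omega$ and use $2\varrho\le1$ and (\ref{inside})
to get $\al\int_\Omega|v|^2\le\q_S[v]$. The set $\Omega$ is a fixed
subset of $S^n$ of positive measure. So the Poincar\'e and the
diamagnetic inequalities give
\begin{equation*}
\big\||v|\big\|^2_{H^1(S^n)}\le C\Big(\big\|\nabla|v|\big\|^2
+\int_\Omega|v|^2\,dX\Big)\le\frac C\al\,\q_S[v].
\end{equation*}
Combining this with (\ref{outside}) for $g=|v|$ and with (\ref{inside}),
we obtain $\al^2\int_{S^n}r^{-2}|v|^2\le C\q_S[v]$. The other pairs are
treated in the same way.
\end{proof}

\begin{lemma}\label{lm:rough}
For each grid, $4\le m<N$ and $u\in\dom_N$,
\begin{equation}\label{rough}
\al\av{F_m}+\al^2\av{U_4}\le C\q[u].
\end{equation}
\end{lemma}

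\begin{proof}
By Lemma~\ref{lm:local} we may apply Lemma~\ref{lm:brack} to $\cL_4$ with
$\varepsilon_1=\mu_1=0$, $\varepsilon_2=\varepsilon_3=\varepsilon_4=c\al$
and $\mu_2=c\al^2$. A minimal $4$-crowded square contains at least five
particles, so one of its children is a leaf with at least two. Thus
$\q[u]\ge c\av{\al G_4+\al^2U_4}$. Finally, $F_m\le F_4\le CG_4$ by
(\ref{FG}).
\end{proof}

\subsection{Dirichlet and Neumann energies}

For large $m$ we need the sharp constant in the bound on $\av{F_m}$. To
get it we compare the two boundary conditions by stretching a thin
boundary layer of the square.

\begin{lemma}\label{lm:DN}
For all $n\ge1$ we have $\ED_n\le\EN_n+Cn^{11/6}$.
\end{lemma}

\begin{proof}
Let $\delta:=n^{-1/6}$ and $L:=1+4\delta/3$. For $0\le t\le L$ put
\begin{equation*}
\chi(t):=\min\Big\{1,\frac t\delta,\frac{L-t}\delta\Big\},\qquad
\varphi(t):=\int_0^t\chi^2(s)\,ds .
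\end{equation*}
Then $\varphi$ is an increasing bijection of $[0,L]$ onto $[0,1]$. Let
$\Phi$ denote the application of $\varphi$ to every Cartesian coordinate.
For $x\ne y$ we have $(\Phi(x)-\Phi(y))\cdot(x-y)>0$. Hence the oriented
angle $\vartheta(x,y)\in(-\pi/2,\pi/2)$ from $x-y$ to $\Phi(x)-\Phi(y)$
is a single-valued symmetric $C^1$ function.

Take $v\in\dom_n(S)$ with $\|v\|=1$ and $\q_S[v]\le\EN_n+1$. By
(\ref{LS}), $\q_S[v]\le Cn^2$. Denote the Cartesian coordinates of
$X\in[0,L]^{2n}$ by $t_1,\dots,t_{2n}$, the corresponding components of
the momenta by $D^{(i)}$, and set
\begin{equation*}
w(X):=J(X)\,v(\Phi(X))\exp\Big(\ii\al\sum_{j<k}\vartheta(x_j,x_k)\Big),
\qquad J(X):=\prod_i\chi(t_i).
\end{equation*}
The function $w$ is symmetric and Lipschitz, it vanishes on the boundary
and near the diagonals, and $\|w\|=1$. By approximation in $H^1$ and
scaling, $\q[w]\ge L^{-2}\ED_n$. Let $\Sigma$ be a local branch of
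$\sum_{j<k}\arg(x_j-x_k)$. Then $D_j=e^{-\ii\al\Sigma}(-\ii\nabla_j)
e^{\ii\al\Sigma}$, and $e^{\ii\al\Sigma}w$ equals
$J\cdot(e^{\ii\al\Sigma}v)\circ\Phi$ up to a constant phase. Since
$0\le\varphi'\le1$, it follows that
\begin{equation}\label{stretch}
|D^{(i)}w|\le J\,|(D^{(i)}v)\circ\Phi|+|\partial_{t_i}J|\,|v\circ\Phi| .
\end{equation}
The first term has the norm $\|D^{(i)}v\|$. Let $\sigma_i$ be the
marginal of the probability density $|v|^2$ in the $i$th coordinate. By
the diamagnetic inequality,
$\max\sigma_i\le1+\int_0^1|\sigma_i'|\le1+2\|D^{(i)}v\|$. The squared
norms of the second terms in (\ref{stretch}) therefore add up to
\begin{equation*}
\sum_i\int_0^L\chi'(t)^2\sigma_i(\varphi(t))\,dt
\le\frac2\delta\Big(2n+2\sqrt{2n\,\q_S[v]}\Big)\le Cn^{5/3}.
\end{equation*}
Thus $(\ED_n)^{1/2}\le L(\q_S[v]^{1/2}+Cn^{5/6})\le\q_S[v]^{1/2}
+Cn^{5/6}$, and the lemma follows by squaring.
\end{proof}

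\begin{lemma}\label{lm:e}
The limit $e=e(\al)$ exists, and for all $p\ge1$
\begin{equation}\label{e}
c\al\le e\le C\al,\qquad e\le e_p\le e+Cp^{-1/8}.
\end{equation}
Moreover, for each grid, $4\le m<N$ and $u\in\dom_N$,
\begin{equation}\label{sharp}
\av{F_m}\le\Big(\frac1e+\frac C{\al^2m^{1/6}}\Big)\q[u].
\end{equation}
\end{lemma}

\begin{proof}
For $n\le p$ write $p=qn+s$ with $0\le s<n$, and let
$k:=\lceil\sqrt{q+1}\,\rceil$. By (\ref{LS}),
$\ED_p\le k^2(q\ED_n+Cn^2)$. Since $k^2\le q+C\sqrt q$, $e_n\le C$ and
$qn\le p\le2qn$, we get
\begin{equation}\label{sub}
e_p\le e_n+C\sqrt{n/p},\qquad n\le p .
\end{equation}
Hence $e=\lim e_n=\inf e_n$, and $e\le C\al$ by (\ref{LS}).

Let $m\le p$ and $\eta:=e_p-C\sqrt{m/p}$. By (\ref{sub}) and
Lemma~\ref{lm:DN}, $\EN_n\ge\eta n^2-Cm^{11/6}$ for all $n\le m$.
Lemma~\ref{lm:brack} with $\varepsilon_n=\EN_n$, $\mu_1=\mu_2=0$ and the
inequalities (\ref{FG}) now give, for all $N>m$,
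\begin{equation}\label{pm}
\q[u]\ge\big(e_p-C\sqrt{m/p}-Cm^{-1/6}\big)\av{F_m}.
\end{equation}
Choose for a moment a grid having $S$ as one of its squares, and let $u$
be supported in $S^N$. Then $F_m\ge f(S)=N^2$ on the support of $u$. So
(\ref{rough}) implies $e_N\ge c\al$ for $N\ge5$, while (\ref{pm}) shows
that $e_N$ is not smaller than the expression in parentheses. Taking
$m=\lceil p^{3/4}\rceil$ and letting $N\to\infty$, we complete the proof
of (\ref{e}).

Finally, for an arbitrary grid and arbitrary $u$ we let $p\to\infty$ in
(\ref{pm}). Together with (\ref{rough}) this yields
$e\av{F_m}\le(1+C\al^{-1}m^{-1/6})\q[u]$, and (\ref{sharp}) follows
because $e\ge c\al$.
\end{proof}

\subsection{The proofs of Theorems~\ref{th1} and~\ref{th2}}

We first note that
\begin{equation}\label{mono}
\kappa_{N+1}\le\kappa_N\le2\al^2,\qquad N\ge2 .
\end{equation}
Indeed, let $u\in\dom_N$ be supported in $K^N$, where $K$ is a closed
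disc. Let $g\in C_0^\infty(\R^2)$ be real, normalised and supported in a
closed disc disjoint from $K$. The norm $\|\nabla g\|$ can be made
arbitrarily small. The symmetrisation of
$u\,g(x_{N+1})\exp\big(-\ii\al\sum_{j\le N}\arg(x_j-x_{N+1})\big)$ is a
sum of $N+1$ functions with disjoint supports, and its quotient
(\ref{kappa}) is at most $(\q[u]+\|\nabla g\|^2\|u\|^2)/\av V$. This
proves the first inequality. For $N=2$ take $u=g(\bar x)\zeta(\ln r)$
with a real $\zeta\in C_0^\infty(\R)$. As $\|\nabla g\|\to0$, the
quotient tends to $2\al^2+2\|\zeta'\|^2/\|\zeta\|^2$, and the last term
can be made arbitrarily small.

Let us prove Theorem~\ref{th2}. Assume first that $N\ge5$. A square with
$n(Q)\le4$ lies in a leaf from $\cL_4$. A square containing $x_j$ and
$x_k$ has area at least $r_{jk}^2/2$, so that
$\sum_{Q\ni x_j,x_k}|Q|^{-1}\le\frac83r_{jk}^{-2}$. Therefore (\ref{rep})
gives
\begin{equation}\label{split}
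V\le\pi\ln2\;\E\Big(\frac{16}3U_4+\sum_{n(Q)>4}f(Q)\Big).
\end{equation}
We insert the first bound in (\ref{log}) with $m=4$ and apply
(\ref{rough}) and (\ref{sharp}). The result is
\begin{equation*}
\frac1{\kappa_N}\le\frac C{\al^2}+\pi\ln2\sum_{k\ge1:\ 4^k<N}
\Big(\frac1e+\frac{C\,4^{-k/6}}{\al^2}\Big)
\le\frac{\pi\ln N}{2e}+\frac C{\al^2}.
\end{equation*}
For $N\le4$ the final bound holds as well, since
$1/\kappa_N\le1/\kappa_5\le C\al^{-2}$.

The opposite estimate is trivial for $\ln N\le13$, because $e\ge c\al$.
For $\ln N>13$ we use functions supported in $S^N$ as test functions. By
(\ref{Vlow}) and (\ref{e}),
\begin{equation*}
\frac1{\kappa_N}\ge\frac{\pi(\ln N-13)}{2e_N}
\ge\frac\pi2(\ln N-13)\Big(\frac1e-\frac C{\al^2N^{1/8}}\Big)
\ge\frac{\pi\ln N}{2e}-\frac C{\al^2}.
\end{equation*}
Theorem~\ref{th2} is proved.

By (\ref{asympt}) and (\ref{e}) we have
$1/\kappa_N\le C(\al^{-2}+\al^{-1}\ln N)$ and
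$\al^{-1}\ln N\le C(1/\kappa_N+\al^{-2})$. Since
$\al^{-2}\le2/\kappa_N$ by (\ref{mono}), Theorem~\ref{th1} follows.

\section{Persistence of the two-particle constant}

Here we prove Theorem~\ref{th3}. Its last assertion is a consequence of
Theorem~\ref{th1}. By (\ref{mono}) it remains to show that either of the
conditions (1), (2) implies
\begin{equation}\label{goal}
\q[u]\ge2\al^2\av V,\qquad u\in\dom_N .
\end{equation}

\subsection{A Hardy inequality at the critical coupling}

The next lemma shows that, after the whole critical potential has been
subtracted, the fluxes of $n$ particles in a square still produce an
energy of order $\al^2n^3$.

\begin{lemma}\label{lm:crit}
There is an absolute constant $c_1>0$ such that for $\al n\le c_1$ and
$v\in\dom_n(S)$,
\begin{equation*}
\q_S[v]\ge\al^2\int_{S^n}\Big(\sum_{j<k}\Big(\frac2{r_{jk}^2}
+\frac{2^{10}}{r_{jk}}\Big)+cn^3-Cn^2\Big)|v|^2\,dX .
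\end{equation*}
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. We start with a change of
gauge. Let $\tau\in H_0^1(S)$ solve $\Delta\tau=2\pi$ and put
$b:=(\nabla\tau)^\perp$. By odd reflections $\tau$ extends to a periodic
function with bounded Laplacian, so $b$ is bounded. Moreover,
$\int_Sb\cdot\nabla g\,dx=0$ for all $g\in H^1(S)$. The bounded field
$\int_SA(x,y)\,dy-b(x)$ is curl-free in $S$ and therefore equals
$\nabla\theta(x)$ for a Lipschitz function $\theta$. The kernel
$a(x,y):=A(x,y)-\nabla\theta(x)$ satisfies
\begin{equation*}
\int_Sa(x,y)\,dy=b(x),\qquad
\Big||a(x,y)|-\frac1{|x-y|}\Big|\le C .
\end{equation*}
We put $a_{jk}:=a(x_j,x_k)$,
$Y_{jk}:=a_{jk}\cdot\nabla_j+a_{kj}\cdot\nabla_k$ and
$\psi:=v\exp\big(\ii\al(n-1)\sum_j\theta(x_j)\big)$. Expanding the
squares we find
\begin{equation}\label{expand}
\q_S[v]=\|\nabla\psi\|^2+2\al\im I_1+\al^2(I_2+I_3),
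\end{equation}
where
\begin{gather*}
I_1:=\sum_{j<k}(\psi,Y_{jk}\psi),\qquad
I_2:=\sum_{j\ne k}\|a_{jk}\psi\|^2,\\
I_3:=\sum_{j,k,l\text{ distinct}}(\psi,a_{jk}\cdot a_{jl}\,\psi).
\end{gather*}

\emph{The term $I_1$.} For Lipschitz functions $g_1,g_2$ on $S^2$ we
claim that
\begin{equation}\label{Y}
|(g_1,Y_{12}g_2)|\le C\|g_1\|_{H^1(S^2)}\|\nabla g_2\| .
\end{equation}
In the coordinates of Section 4.1, $Y_{12}$ differs from
$2r^{-2}\partial_\phi$ by a vector field with bounded coefficients, so it
suffices to consider $r^{-2}\partial_\phi$. The integral over
$S^2\setminus\Omega$ is estimated by (\ref{outside}) and
$|\partial_\phi g_2|\le r|\nabla_zg_2|$. The set $\Omega$ consists of
whole circles $0\le\phi<2\pi$. On each of them we may subtract from $g_1$
its mean value, which gives
\begin{equation*}
\Big|\int_0^{2\pi}\overline{g_1}\,\partial_\phi g_2\,d\phi\Big|^2
\le\int_0^{2\pi}|\partial_\phi g_1|^2\,d\phi
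\int_0^{2\pi}|\partial_\phi g_2|^2\,d\phi .
\end{equation*}
Hence the integral over $\Omega$ is at most
$C\|\nabla g_1\|\|\nabla g_2\|$, and (\ref{Y}) is proved.

We take $g_1=1$ in (\ref{Y}). By the Riesz theorem there is a real
symmetric $h\in H^1(S^2)$ such that
\begin{equation}\label{Riesz}
\int_{S^2}Y_{12}g\,dX=\int_{S^2}\nabla h\cdot\nabla g\,dX
\end{equation}
for all Lipschitz $g$. If $g$ depends only on $x_1$, the left hand side
is $\int_Sb\cdot\nabla g=0$. It follows that $\int_Sh(x_1,x_2)\,dx_2$ is
constant. So the field $\xi:=\nabla_1h\in L^2(S^2)$, which depends on
neither $\al$ nor $n$, has zero mean in its second argument.

Let $P_j$ be the orthogonal projection in $L^2(S^n)$ given by averaging
over $x_j$. By (\ref{Y}) and the Poincar\'e inequality on $S^2$,
\begin{equation*}
\sum_{j<k}|(\psi-P_jP_k\psi,Y_{jk}\psi)|
\le C\sum_{j<k}\big(\|\nabla_j\psi\|^2+\|\nabla_k\psi\|^2\big)
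\le Cn\|\nabla\psi\|^2 .
\end{equation*}
By (\ref{Riesz}) the rest of $I_1$ is
\begin{equation*}
\sum_{j<k}(P_jP_k\psi,Y_{jk}\psi)
=\sum_j\Big(\sum_{k\ne j}Z_{jk},\nabla_j\psi\Big),\qquad
Z_{jk}:=\xi(x_j,x_k)P_jP_k\psi .
\end{equation*}
We estimate it by an almost orthogonality argument familiar from
mean-field theory, cf. \cite{P}. We have $\|Z_{jk}\|\le C\|\psi\|$ and
$P_kZ_{jk}=0$. For distinct $j,k,l$ the projection $P_l$ commutes with
$\xi(x_j,x_k)P_jP_k$, and so
\begin{equation*}
|(Z_{jk},Z_{jl})|=\big|\big((1-P_l)Z_{jk},(1-P_k)Z_{jl}\big)\big|
\le C\|\nabla_l\psi\|\|\nabla_k\psi\| .
\end{equation*}
Hence $\|\sum_{k\ne j}Z_{jk}\|^2\le Cn(\|\psi\|^2+\|\nabla\psi\|^2)$ for
each $j$. Altogether we obtain
$|I_1|\le Cn(\|\psi\|+\|\nabla\psi\|)\|\nabla\psi\|$, and therefore
\begin{equation}\label{I1}
2\al|I_1|\le\Big(\frac12+C\al n\Big)\|\nabla\psi\|^2
+C\al^2n^2\|\psi\|^2 .
\end{equation}

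\emph{The term $I_2$.} We use Kato's inequality
$|x|^{-1}\le C\sqrt{-\Delta}$ in $L^2(\R^2)$, see \cite{H}. After an
extension from $S$ to $\R^2$ it gives
$(\psi,r_{jk}^{-1}\psi)\le C(\|\psi\|^2+\|\nabla_k\psi\|^2)$. Since
$|a_{jk}|^2\ge r_{jk}^{-2}-Cr_{jk}^{-1}$, we get
\begin{equation}\label{I2}
I_2\ge\sum_{j<k}\int_{S^n}\Big(\frac2{r_{jk}^2}+\frac{2^{10}}{r_{jk}}\Big)
|\psi|^2\,dX-Cn^2\|\psi\|^2-Cn\|\nabla\psi\|^2 .
\end{equation}

\emph{The term $I_3$.} The function $T:=a_{12}\cdot a_{13}$ on $S^3$ has
the mean value $\gamma:=\|b\|^2>0$ and satisfies
$|T|\le Cr_{12}^{-1}r_{13}^{-1}$. We apply Kato's inequality in $x_2$ and
in $x_3$, and use
$2\sqrt{-\Delta_2}\sqrt{-\Delta_3}\le-\Delta_2-\Delta_3$. After an
extension this gives $\int_{S^3}|T||g|^2\le C\|g\|^2_{H^1(S^3)}$. Let
$g_0$ be the mean value of $g$. Writing $g=g_0+(g-g_0)$ and using the
Poincar\'e inequality, we obtain
\begin{equation*}
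\int_{S^3}T|g|^2\,dX\ge\gamma|g_0|^2-C|g_0|\|\nabla g\|-C\|\nabla g\|^2
\ge\frac\gamma2\|g\|^2-C\|\nabla g\|^2 .
\end{equation*}
Summation over all ordered triples yields
\begin{equation}\label{I3}
I_3\ge\frac\gamma2(n^3-3n^2)\|\psi\|^2-Cn^2\|\nabla\psi\|^2 .
\end{equation}

We substitute (\ref{I1})--(\ref{I3}) into (\ref{expand}). The coefficient
of $\|\nabla\psi\|^2$ is at least $\frac12-C\al n-C\al^2n^2$, which is
non-negative if $c_1$ is small enough. Since $|\psi|=|v|$, the lemma
follows.
\end{proof}

\subsection{Pairs in different leaves}

Lemma~\ref{lm:brack} sees only the pairs which share a leaf, while in
(\ref{goal}) no fraction of $V$ may be lost. For this reason we replace
(\ref{split}) by an estimate in which $U_m$ has the coefficient one.

\begin{lemma}\label{lm:pairs}
For $1\le m<N$ and each configuration,
\begin{equation*}
V\le\E\Big(U_m+2^9W_m+2^{20}\sum_{n(Q)>m}f(Q)\Big).
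\end{equation*}
\end{lemma}

\begin{proof}
Fix a pair $j<k$ and write $r=r_{jk}$. Let $K(\rho)$ be the closed disc
of radius $\rho$ centred at $x_j$, and let $R$ be the smallest radius for
which $K(R)$ contains more than $m$ particles. We apply (\ref{prob})
three times.

Suppose that $r\le R/64$. With probability at least $1-16r/R\ge3/4$ the
disc $K(r)$ lies in a square of side less than $R/2$. Such a square is
not crowded, so $x_j$ and $x_k$ share a leaf. The expected contribution
of the pair to $U_m$ is thus at least $r^{-2}-16/(rR)$. With probability
at least $3/4$ the disc $K(R)$ lies in a square of side less than $32R$.
This square is crowded, so the leaf containing $x_j$ has side less than
$16R$. Both events occur together with probability at least $1/2$, and
the expected contribution of the pair to $W_m$ is at least $1/(32rR)$.
Hence the pair contributes at least $r^{-2}$ to $\E(U_m+2^9W_m)$.

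Suppose now that $r>R/64$. With probability at least $1/2$ the disc
$K(64r)$ lies in a square of side less than $2^{10}r$. This square is
crowded and contains $x_j$ and $x_k$, whence
\begin{equation*}
\frac1{r^2}\le2^{21}\,\E\sum_{\substack{Q\ni x_j,x_k\\n(Q)>m}}\frac1{|Q|}.
\end{equation*}
We sum over all pairs and note that $Q$ contains at most $n(Q)^2/2$ of
them.
\end{proof}

\subsection{The proof of Theorem~\ref{th3}}

We begin with the condition (2). Let $m<N$ and $\al m\le c_1$. By
Lemmas~\ref{lm:crit} and~\ref{lm:brack}, for each grid
\begin{equation*}
\q[u]\ge\al^2\Big\langle2U_m+2^{10}W_m
+c\sum_{Q\in\cL_m}\frac{n(Q)^3}{|Q|}-CF_m\Big\rangle .
\end{equation*}
Each minimal crowded square has a child with more than $m/4$ particles.
So the sum over the leaves is at least $m^3G_m/16$, and by (\ref{FG})
this is at least $cmF_m$. We average over the grid and apply
Lemma~\ref{lm:pairs} and the second bound in (\ref{log}). This gives
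\begin{equation*}
\q[u]-2\al^2\av V\ge\al^2(cm-C\ln N)\,\E\av{F_m}.
\end{equation*}
The right hand side is non-negative for $m=\lceil C_1\ln N\rceil$, where
$C_1$ is a sufficiently large absolute constant. This $m$ is smaller than
$N$ for all $N\ge N_0$, with an absolute $N_0\ge2$. It satisfies
$\al m\le c_1$ if $\al\ln N\le c_2$, with a sufficiently small absolute
$c_2>0$. Under these two restrictions (\ref{goal}) is proved. Now put
$c_0:=c_2\ln2/\ln N_0$. If $\al\ln N\le c_0$, then $N':=\max\{N,N_0\}$
meets both restrictions, and $\kappa_N\ge\kappa_{N'}=2\al^2$ by
(\ref{mono}).

Under the condition (1) no localisation is needed. Let $\phi_{jk}$ be the
polar angle of $x_j-x_k$, and let $L_{jk}:=-\ii\partial/\partial\phi_{jk}$
with $x_j+x_k$ and the other particles fixed. We expand $\q[u]$ as in
(\ref{expand}), now in the whole plane and with $A$ in place of $a$. Then
$I_2=2\av V$. Also $I_3\ge0$, because the cyclic sum of
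$A(x_1,x_2)\cdot A(x_1,x_3)$ equals $1/(2\mathcal R^2)$, where
$\mathcal R$ is the circumradius of the triangle $x_1x_2x_3$; see
\cite[Section 3]{HHLT}. Hence
\begin{equation*}
\q[u]-2\al^2\av V\ge\|\nabla u\|^2
+4\al\sum_{j<k}(u,r_{jk}^{-2}L_{jk}u).
\end{equation*}
On symmetric functions $L_{jk}$ has only even eigenvalues, so that
$|L_{jk}|\le L_{jk}^2/2$. The modulus of the last term is therefore at
most
\begin{equation*}
2\al\sum_{j<k}\|r_{jk}^{-1}L_{jk}u\|^2
\le\frac\al2\sum_{j<k}\|(\nabla_j-\nabla_k)u\|^2
\le\frac{\al N}2\|\nabla u\|^2 .
\end{equation*}
This proves (\ref{goal}) for $\al N\le2$ and finishes the proof of
Theorem~\ref{th3}.

It remains to justify Remark~\ref{rm}. Dropping the symmetry can only
decrease the infimum (\ref{kappa}), so the upper bounds persist. The
lower bound in Theorem~\ref{th1} follows from (\ref{split}), (\ref{log}),
(\ref{rough}) and the monotonicity in $N$ alone. The proof of
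(\ref{goal}) under the condition (2) uses in addition
Lemmas~\ref{lm:crit} and~\ref{lm:pairs}. Among these arguments only
(\ref{inside}) depends on the symmetry. Without it all Fourier modes
occur in $\tilde v$, but for $\al\le1/2$ we have $\dist(\al,\Z)=\al$, and
(\ref{inside}) remains valid.

\begin{thebibliography}{HHLT}

\bibitem[ALG]{ALG} A.~Ataei, D.~Lundholm, T.~Girardot, Microscopic
derivation of the stationary Chern-Simons-Schr\"odinger equation for
almost-bosonic anyons, arXiv:2504.17488.

\bibitem[BEK]{BEK} D.~Borisov, T.~Ekholm, H.~Kova\v r\'{\i}k, Spectrum of
the magnetic Schr\"odinger operator in a waveguide with combined boundary
conditions, Ann. Henri Poincar\'e 6 (2005), 327--342.

\bibitem[FL]{FL} C.~Fefferman, R.~de la Llave, Relativistic stability of
matter~I, Rev. Mat. Iberoamericana 2 (1986), 119--213.

\bibitem[FHLS]{FHLS} R.~L.~Frank, T.~Hoffmann-Ostenhof, A.~Laptev,
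J.~P.~Solovej, Hardy inequalities for large fermionic systems,
arXiv:2403.12640.

\bibitem[GP]{GP} Gross--Pitaevskii dynamics for almost-bosonic anyons,
preprint, arXiv:2612.16663.

\bibitem[H]{H} I.~W.~Herbst, Spectral theory of the operator
$(p^2+m^2)^{1/2}-Ze^2/r$, Comm. Math. Phys. 53 (1977), 285--294.

\bibitem[HHLT]{HHLT} M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof,
A.~Laptev, J.~Tidblom, Many-particle Hardy inequalities, J. London Math.
Soc. 77 (2008), 99--114.

\bibitem[KS]{KS} A.~B.~J.~Kuijlaars, E.~B.~Saff, Asymptotics for minimal
discrete energy on the sphere, Trans. Amer. Math. Soc. 350 (1998),
523--538.

\bibitem[LW]{LW} A.~Laptev, T.~Weidl, Hardy inequalities for magnetic
Dirichlet forms, Oper. Theory Adv. Appl. 108 (1999), 299--305.

\bibitem[LL]{LL} S.~Larson, D.~Lundholm, Exclusion bounds for extended
anyons, Arch. Ration. Mech. Anal. 227 (2018), 309--365.

\bibitem[LSe]{LSe} D.~Lundholm, R.~Seiringer, Fermionic behavior of ideal
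anyons, Lett. Math. Phys. 108 (2018), 2523--2541.

\bibitem[LSo]{LSo} D.~Lundholm, J.~P.~Solovej, Hardy and Lieb-Thirring
inequalities for anyons, Comm. Math. Phys. 322 (2013), 883--908.

\bibitem[NTV]{NTV} F.~Nazarov, S.~Treil, A.~Volberg, The $Tb$-theorem on
non-homogeneous spaces, Acta Math. 190 (2003), 151--239.

\bibitem[P]{P} P.~Pickl, A simple derivation of mean field limits for
quantum systems, Lett. Math. Phys. 97 (2011), 151--164.

\bibitem[RY]{RY} N.~Rougerie, Q.~Yang, Dimensional reduction for a system
of 2D anyons, arXiv:2305.06670.

\bibitem[S]{S} M.~R.~Schulz, Sharp constant in 2D critical fermionic
Hardy inequality, arXiv:2611.34845.

\bibitem[V]{V} F.~L.~A.~Visconti, Critical fermionic Hardy inequalities,
arXiv:2612.15229.

\end{thebibliography}

\end{document}
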